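\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bt}{\blacktriangle}
\newcommand{\seg}[1]{\overline{#1}}
\DeclareMathOperator{\inner}{int}

\title{Two-Dimensional CAT(0) Spaces are 2-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bader and Lazarovich proved that CAT(0) polygonal complexes are 2-median: the four full triangles determined by four points meet in one point, unless two opposite sides overlap, and then they meet in that overlap.

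We prove that a CAT(0) space is 2-median if and only if its dimension is at most two. No cell structure, local compactness or completeness is assumed, so this covers non-discrete buildings of rank two and the asymptotic cones of all rank-2 symmetric spaces. We also determine what survives in higher dimensions. In a complete CAT(0) space of dimension $n$, the $n+2$ simplices determined by $n+2$ points always meet, in a set of dimension at most $n-1$. However, for every $n\ge3$ there is an affine building of rank $n$ in which this set is disconnected for an open set of configurations.
\end{abstract}

\section{Introduction}

Among CAT(0) spaces, $\R$-trees are singled out by the fact that the three sides of any geodesic triangle have exactly one common point. In other words, a CAT(0) space is median precisely when its dimension is at most one. In this paper we prove the corresponding statement in dimension two, and show that the pattern stops there.

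Bowditch's coarse median spaces \cite{Bow} extend median geometry to many spaces of interest, but Haettel \cite{Hae} showed that they do not include the irreducible symmetric spaces and thick affine buildings of higher rank. This led Bader and Lazarovich \cite{BL} to replace three points and their geodesics by four points and their filled triangles. They proved that CAT(0) Euclidean polygonal complexes have the resulting \emph{2-median} property, and proposed to study higher-dimensional and coarse versions. Islam and Rago \cite{IR} have since defined coarse $r$-medians and constructed them on quasi-homogeneous convex projective domains, and thereby on symmetric spaces such as $\mathrm{SL}_d(\R)/\mathrm{SO}(d)$. Their statements hold up to bounded error, with uniqueness for suitably generic tuples. Slim simplices above the asymptotic rank were studied earlier by Kleiner and Lang \cite{KLa}. Our concern is the exact property.

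We first need simplices. Observe that a point $p$ lies on the geodesic $\seg{xy}$ exactly when one cannot move it closer to both $x$ and $y$. The same words make sense for any number of points.

\begin{definition}\label{def:simplex}
Let $X$ be a CAT(0) space. The \emph{full simplex} $\bt(x_0,\dots,x_k)$ is the set of points $p\in X$ for which no $q\in X$ satisfies $d(q,x_i)<d(p,x_i)$ for all $i$. The \emph{median set} of $n+2$ points is
\[
M(x_0,\dots,x_{n+1})=\bigcap_{i=0}^{n+1}\bt(x_j: j\ne i).
\]
\end{definition}

In $\R^n$ the full simplex is the convex hull, and the median set of $n+2$ affinely spanning points is their Radon point. In a complete CAT(0) space the full simplex is the image of Kleiner's barycentric simplex \cite{Kle}. We will show that in dimension at most two, $\bt(x,y,z)$ is the full triangle of \cite{BL}, that is, the smallest set in which the geodesic triangle $\triangle(x,y,z)$ can be filled by a disc.

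\begin{definition}[\cite{BL}]
The space $X$ is \emph{2-median} if the following holds for all $x_1,x_2,x_3,x_4\in X$. If two \emph{opposite sides} $\seg{x_ix_j}$ and $\seg{x_kx_l}$, where $\{i,j,k,l\}=\{1,2,3,4\}$, meet in a non-degenerate segment, then $M(x_1,x_2,x_3,x_4)$ is that segment. Otherwise $M(x_1,x_2,x_3,x_4)$ is a single point.
\end{definition}

By $\dim X$ we mean the supremum of the covering dimensions of the compact subsets of $X$. For complete spaces this is the geometric dimension of \cite{Kle}. Our main result is:

\begin{theoremA}\label{thm:A}
A CAT(0) space $X$ is 2-median if and only if $\dim X\le2$.
\end{theoremA}

The theorem of \cite{BL} is the ``if'' direction for polygonal complexes. The proof there folds cellular maps and applies the combinatorial Gauss--Bonnet formula. Ours rests on a single inequality for angles and does not use their result. It applies, for instance, to Hadamard surfaces, products of two $\R$-trees and non-discrete Euclidean buildings of rank two.

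By \cite[Theorem C]{Kle}, the largest dimension of an asymptotic cone of a proper cocompact CAT(0) space is the largest dimension of a flat in the space. Theorem~\ref{thm:A} therefore gives a rank-two counterpart of the description of hyperbolic spaces by their asymptotic cones.

\begin{corollary}\label{cor:cones}
A proper CAT(0) space with cocompact isometry group contains no 3-flat if and only if all its asymptotic cones are 2-median. In particular, the asymptotic cones of every rank-2 symmetric space of non-compact type are 2-median.
\end{corollary}

One would now expect $n$-dimensional CAT(0) spaces to be ``$n$-median'' for every $n$. The next two theorems show which part of this is true.

\begin{theoremA}\label{thm:B}
Let $X$ be a complete CAT(0) space and let $n\ge1$.
\begin{enumerate}
\item[(1)] The median set of every $n+2$ points is non-empty if and only if $\dim X\le n$.
\item[(2)] The median set of any $n+2$ points is compact and has dimension at most $n-1$. This bound is attained in $\R^n$.
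\end{enumerate}
\end{theoremA}

Part (1) is a short deduction from results of Kleiner \cite{Kle} and Karasev \cite{Kar}. Uniqueness, on the other hand, fails from dimension three on. Let $T$ be the union of three rays with a common origin, so that $T\times\R^{n-1}$ is a CAT(0) cube complex and an affine building of rank $n$.

\begin{theoremA}\label{thm:C}
\leavevmode
\begin{enumerate}
\item[(1)] For every $n\ge3$ there is a non-empty open set of $(n+2)$-tuples in $T\times\R^{n-1}$ whose median set has at least two isolated points.
\item[(2)] There is a non-empty open set of triples $(x_3,x_4,x_5)$ in $T\times \R^2$ with the following property. For every compact set $F\supseteq\triangle(x_3,x_4,x_5)$ in which this triangle is null-homotopic, there is a non-empty open set of pairs $(x_1,x_2)$ such that $\seg{x_1x_2}\cap F$ contains at least two points.
\end{enumerate}
\end{theoremA}

Part (2) shows that the failure is not caused by Definition~\ref{def:simplex}. Fill triangles by discs in any way, for example by minimal discs as suggested in \cite[\S11]{BL}, and let each tetrahedron be any set containing its four faces. Then $\seg{x_1x_2}\cap F$, where $F$ is the filling of $\triangle(x_3,x_4,x_5)$, lies in all five tetrahedra determined by $x_1,\dots,x_5$. So the 5-tuples with at most one median form neither a comeagre set nor a set of full measure.

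The paper is organized as follows.

In \S\ref{sec:dim} we collect what we need about dimension, and in \S\ref{sec:simplices} the basic properties of full simplices.

In \S\ref{sec:minimal} we show that a full simplex of top dimension is the minimal filling of its boundary.

In \S\ref{sec:existence} we prove Theorem~\ref{thm:B}, in \S\ref{sec:unique} Theorem~\ref{thm:A}, and in \S\ref{sec:failure} Theorem~\ref{thm:C}.

In \S\ref{sec:future} we mention what remains open.

\section{CAT(0) spaces and their dimension}\label{sec:dim}

Our reference for CAT(0) geometry is \cite{BH}. We write $\bar X$ for the completion of a CAT(0) space $X$, which is again CAT(0). For $p\in X$ let $\Sigma_p$ be the completed space of directions at $p$, with the angle metric $\angle$. It is CAT(1). The map $X-p\to\Sigma_p$ sending $x$ to the direction $\hat x$ of $\seg{px}$ is continuous. For $x,q\neq p$, the first variation formula says that
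\begin{equation}\label{eq:firstvar}
\text{the derivative of $d(x,\cdot)^2$ at $p$ along $\seg{pq}$ is }\ -2\,d(p,x)\cos\angle(\hat q,\hat x).
\end{equation}

We use the following results of Kleiner \cite{Kle}. The formulation of (2) in terms of balls is from the chapter on the dimension of CAT spaces in \cite{AKP}.

\begin{theorem}\label{thm:kleiner}
Let $X$ be a complete CAT(0) space and $n\ge 1$.
\begin{enumerate}
\item[(1)] If $\dim X\le n$, then for every $p$ the compact subsets of $\Sigma_p$ have dimension at most $n-1$.
\item[(2)] If $\dim X\ge n+1$, then there are $n+2$ open balls with empty intersection, any $n+1$ of which have a common point.
\end{enumerate}
\end{theorem}

We also use the classical \emph{extension theorem} \cite[Chapter VI]{HW}: if $K$ is a compact metric space of dimension at most $k$, then every continuous map from a closed subset of $K$ to $\Sph^k$ extends to $K$.

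Let $\Delta^m=\{t\in\R^{m+1}: t_i\ge0,\ \sum t_i=1\}$. Its $i$-th facet is $\{t_i=0\}$. The next lemma is the simplest case of Karasev's topological central point theorem \cite{Kar}.

\begin{lemma}\label{lem:central}
If $\dim X\le n$ and $\sigma:\Delta^{n+1}\to X$ is continuous, then the images $F_0,\dots,F_{n+1}$ of the facets have a common point.
\end{lemma}

\begin{proof}
If not, the functions $d(\cdot,F_i)/\sum_j d(\cdot,F_j)$ define a map $\bigcup_iF_i\to\partial\Delta^{n+1}\cong\Sph^n$. Extend it to a map $\psi$ on the compact set $\sigma(\Delta^{n+1})$. Then $\psi\circ\sigma:\Delta^{n+1}\to\partial\Delta^{n+1}$ sends each facet into itself, so its restriction to the boundary is homotopic to the identity. This is impossible.
\end{proof}

\begin{lemma}\label{lem:completion}
Let $n\geq1$. If $\dim\bar X\ge n+1$, then there are $z_0,\dots,z_{n+1}\in X$ such that the closed convex hulls in $\bar X$ of the sets $\{z_j:j\ne i\}$ have no common point. Moreover, $\dim X\ge n+1$.
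\end{lemma}

\begin{proof}
Take balls $B_0,\dots,B_{n+1}\subseteq\bar X$ as in Theorem~\ref{thm:kleiner}(2). As they are open, we can choose $z_j\in X\cap\bigcap_{i\ne j}B_i$. The closed convex hull of $\{z_j:j\neq i\}$ lies in $B_i$, which proves the first claim. Iterated geodesic coning gives a map $\Delta^{n+1}\to X$ with vertices $z_j$ that sends the $i$-th facet into $B_i$. By Lemma~\ref{lem:central}, $\dim X\ge n+1$.
\end{proof}

Thus $\dim X\le n$ implies $\dim\bar X\le n$. Note also that, by density, a full simplex in $X$ is the intersection of $X$ with the corresponding full simplex in $\bar X$.

\section{Simplices in CAT(0) spaces}\label{sec:simplices}

In this section $X$ is complete. Fix $x_0,\dots,x_m\in X$, not necessarily distinct. Put $f_i=d(x_i,\cdot)^2$, and for $t\in\Delta^m$ put $f_t=\sum t_if_i$. These functions are convex. Each $f_t$ has a unique minimum point $b(t)$, the map $b:\Delta^m\to X$ is continuous, and
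\begin{equation}\label{eq:variance}
f_t(q)\ge f_t(b(t))+d(q,b(t))^2\qquad\text{for all }q\in X;
\end{equation}
see \cite{Kle,Stu}. The map $b$ is the \emph{barycentric simplex}. On the edges of $\Delta^m$ it parametrizes the geodesics $\seg{x_ix_j}$.

For a non-empty $J\subseteq\{0,\dots,m\}$ let $\Delta^J$ be the face of $\Delta^m$ spanned by $J$, and let $\bt_J=\bt(x_j:j\in J)$. Put
\[
U_J=\{y\in\R^J:\text{ some $q\in X$ satisfies $f_j(q)<y_j$ for all $j\in J$}\}.
\]
This set is open, and it is convex because the $f_j$ are. The following facts are essentially contained in \cite{Kle,AKP}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item[(1)] $\bt_J=b(\Delta^J)$. In particular $\bt_J$ is compact.
\item[(2)] Every closed convex set containing $\{x_j:j\in J\}$ contains $\bt_J$.
\item[(3)] If $p\in\bt_J-\{x_j:j\in J\}$, then no $v\in\Sigma_p$ satisfies $\angle(v,\hat x_j)<\pi/2$ for all $j\in J$.
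\item[(4)] The functions $(f_j)_{j\in J}$ induce a topological embedding of $\bt_J$ in $\R^J/\R(1,\dots,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A minimum point of $f_t$ with $t\in\Delta^J$ clearly belongs to $\bt_J$. Conversely, if $p\in\bt_J$ then $(f_j(p))_j\notin U_J$, so there is $t\neq0$ with $t\cdot y>\sum_j t_jf_j(p)$ for all $y\in U_J$. Since $U_J$ is stable under increasing coordinates, all $t_j\ge0$, and we may normalize so that $t\in\Delta^J$. Then $p$ minimizes $f_t$.

(2) If $p$ lies outside a closed convex set, its nearest point projection to that set is strictly closer than $p$ to every point of the set.

(3) Directions of geodesics are dense in $\Sigma_p$, so we could take $v=\hat q$. By \eqref{eq:firstvar}, moving slightly along $\seg{pq}$ would decrease every $f_j$.

(4) Let $p=b(s)$ and $q=b(t)$ with $s,t\in\Delta^J$. Adding two instances of \eqref{eq:variance} gives
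\[
\sum_j(s_j-t_j)\bigl(f_j(q)-f_j(p)\bigr)\ge2\,d(p,q)^2.
\]
If $f_j(q)-f_j(p)$ does not depend on $j$, the left side vanishes, so $p=q$. Thus the map is injective, and its domain is compact.
\end{proof}

\section{Minimal simplices}\label{sec:minimal}

We now show that a full simplex of top dimension lies in every filling of its boundary. In other words, it is a homological support of the kind used by Ricks \cite{Ric} and by Lytchak and Stadler \cite{LS}.

\begin{proposition}\label{prop:minimal}
Let $X$ be complete with $\dim X\le n$, where $n\ge2$. Let $b:\Delta^n\to X$ be the barycentric simplex of $x_0,\dots,x_n$ and let $\beta=b|_{\partial\Delta^n}$. A point $p\notin\beta(\partial\Delta^n)$ belongs to $\bt(x_0,\dots,x_n)$ if and only if $\beta$ is non-trivial in $H_{n-1}(X-p)$.
\end{proposition}

\begin{proof}
If $p\notin\bt(x_0,\dots,x_n)$, then $b$ is a null-homotopy of $\beta$ in $X-p$.

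Conversely, let $p=b(s)$. Then $s$ is an interior point of $\Delta^n$, and $p$ is none of the $x_i$. Define a continuous map $g:\Sigma_p\to\R^{n+1}$ by
\[
g_i(v)=-2\,d(p,x_i)\cos\angle(v,\hat x_i).
\]
Let $t\in\partial\Delta^n$ and $q=\beta(t)$. By \eqref{eq:firstvar}, $s\cdot g(\hat q)$ and $t\cdot g(\hat q)$ are the derivatives of $f_s$ and $f_t$ at $p$ along $\seg{pq}$. The first is non-negative, since $p$ minimizes $f_s$. The second is negative, since $f_t$ is convex and $f_t(q)<f_t(p)$. Let $P$ be the orthogonal projection onto the hyperplane $V=\{\sum y_i=0\}$. As $s-t\in V$, we get
\begin{equation}\label{eq:degree}
(s-t)\cdot Pg\bigl(\widehat{\beta(t)}\bigr)>0\qquad\text{for all }t\in\partial\Delta^n.
\end{equation}
Let $L\subseteq\Sigma_p$ be the compact set of directions $\widehat{\beta(t)}$. By \eqref{eq:degree}, $\psi=Pg/|Pg|$ is a well-defined map from $L$ to the unit sphere $\Sph^{n-1}$ of $V$, and $t\mapsto\psi(\widehat{\beta(t)})$ is homotopic to $t\mapsto(s-t)/|s-t|$. So it has degree $\pm1$.

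Suppose that $\beta$ bounds a singular chain in $X-p$. The image of this chain in $\Sigma_p$ lies in a compact set $K\supseteq L$, and $\dim K\le n-1$ by Theorem~\ref{thm:kleiner}(1). Hence $\psi$ extends to $K$, which forces the degree to be zero. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:triangle}
Let $X$ be a CAT(0) space with $\dim X\le2$, not necessarily complete, and let $x,y,z,q\in X$.
\begin{enumerate}
\item[(1)] The full triangle $\bt(x,y,z)$ is the same in $X$ and in $\bar X$. It is the union of $\triangle(x,y,z)$ with the set of points $p\notin\triangle(x,y,z)$ such that $\triangle(x,y,z)$ is non-trivial in $\pi_1(X-p)$.
\item[(2)] $\bt(x,y,z)\subseteq\bt(q,x,y)\cup\bt(q,y,z)\cup\bt(q,z,x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma~\ref{lem:completion}, $\dim\bar X\le2$. By Proposition~\ref{prop:minimal}, the full triangle in $\bar X$ lies in the image of every disc with boundary $\triangle(x,y,z)$. Geodesic coning gives such a disc in $X$. So the two full triangles agree, and $b$ takes values in $X$. If $p\notin\bt(x,y,z)$, then $b$ contracts the triangle in $X-p$. If $p\in\bt(x,y,z)-\triangle(x,y,z)$, then the triangle is not even null-homologous in $\bar X-p$.

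(2) The three barycentric triangles on the right fit together to a disc with boundary $\triangle(x,y,z)$. Now use (1).
\end{proof}

The description in (1) is the definition of the full triangle in \cite{BL}, and (2) was proved there for polygonal complexes.

\begin{remark}
Still assuming $\dim X\leq2$, every embedded disc $D$ with boundary $\triangle(x,y,z)$ equals $\bt(x,y,z)$. Indeed, otherwise some small subdisc of $\inner D$ misses $\bt(x,y,z)$. Collapsing the complement of this subdisc gives a map $D\cup\bt(x,y,z)\to\Sph^2$ of degree $\pm1$ on the 2-cycle formed by $D$ and $b$. This cycle bounds in a compact subset of $X$, contrary to the extension theorem. In a complete CAT(0) space, a minimal disc spanning a geodesic triangle that is a Jordan curve is embedded, by Stadler \cite{Sta}. So our full triangles agree with minimal discs.
\end{remark}

\section{Existence and dimension of the intersection}\label{sec:existence}

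\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1) If $\dim X\le n$, apply Lemma~\ref{lem:central} to the barycentric simplex of $x_0,\dots,x_{n+1}$ and use Lemma~\ref{lem:basic}(1). If $\dim X\ge n+1$, the points given by Lemma~\ref{lem:completion} have empty median set, by Lemma~\ref{lem:basic}(2).

(2) Let $I=\{0,\dots,n+1\}$ and $f=(f_i)_{i\in I}$. The median set $M$ is a closed subset of the compact set $\bt_I$. For $p\in M$ let $C_p=b^{-1}(p)$, the set of those $t$ for which $p$ minimizes $f_t$. It is compact and convex, and it meets every facet of $\Delta^{n+1}$. In particular it is not a single point.

Suppose that $C_p$ is a segment. Each coordinate vanishes somewhere on it, hence at one of its endpoints, so the two endpoints have disjoint supports. One of the supports $J$ satisfies $|J|\le\lfloor(n+2)/2\rfloor\le n$. Thus $p\in\bt_J$, and $\dim\bt_J\le n-1$ by Lemma~\ref{lem:basic}(4).

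Otherwise $C_p$ contains three linearly independent vectors. Each $t\in C_p$ is normal to a supporting hyperplane of the closed convex set $\overline{U_I}\subseteq\R^{n+2}$ at $f(p)$. By a theorem of Anderson and Klee \cite[\S2.2]{Sch}, the boundary points of a closed convex subset of $\R^N$ at which the normal cone has dimension at least $k$ are covered by countably many compact sets of finite $(N-k)$-dimensional Hausdorff measure. Here $N-k=n-1$, so these compact sets have covering dimension at most $n-1$ \cite[Chapter VII]{HW}. Since $f$ embeds $\bt_I$ in $\R^{n+2}$, the same is true of their preimages in $\bt_I$.

We have covered $M$ by countably many compact sets of dimension at most $n-1$. The countable sum theorem \cite[Chapter III]{HW} gives $\dim M\le n-1$.

For sharpness, take a Gale transform of the vertices of a convex $(n+2)$-gon. It consists of $n+2$ points of $\R^{n-1}\subseteq\R^n$ such that the origin is interior, in $\R^{n-1}$, to the convex hull of any $n+1$ of them.
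\end{proof}

\section{Uniqueness in dimension two}\label{sec:unique}

Fix distinct points $p,q$. For a point $x$, let $\theta_p(x)$ and $\theta_q(x)$ be the angles at $p$ and at $q$ in the Euclidean comparison triangle of $p,q,x$. For $x\in\{p,q\}$ we set $\theta_p(p)=\theta_q(q)=\pi$ and $\theta_p(q)=\theta_q(p)=0$. Then $\theta_p(x)=\pi$ if and only if $p\in\seg{qx}$, and symmetrically for $q$. Moreover,
\begin{equation}\label{eq:anglesum}
\theta_p(x)+\theta_q(x)\le\pi,\quad\text{with equality only if }\{\theta_p(x),\theta_q(x)\}=\{0,\pi\},
\end{equation}
because a Euclidean triangle with a zero angle is degenerate.

\begin{lemma}\label{lem:angles}
Let $X$ be complete with $\dim X\le2$. If $p\in\bt(x,y,z)$, then two of the three numbers $\theta_p(x),\theta_p(y),\theta_p(z)$ have sum at least $\pi$.
\end{lemma}

\begin{proof}
This is clear if $p\in\{x,y,z\}$, so assume not. By Corollary~\ref{cor:triangle}(2) we may assume that $p\in\bt(q,x,y)$. Suppose that $\theta_p(x)+\theta_p(y)<\pi$. Angles are at most comparison angles, so $\angle(\hat x,\hat q)+\angle(\hat q,\hat y)<\pi$. As $\Sigma_p$ is CAT(1), there is a path of length less than $\pi$ from $\hat x$ through $\hat q$ to $\hat y$. Its midpoint is at distance less than $\pi/2$ from each of $\hat x,\hat q,\hat y$, contradicting Lemma~\ref{lem:basic}(3).
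\end{proof}

\begin{proposition}\label{prop:two}
Let $X$ be complete with $\dim X\le2$, and let $p,q$ be distinct points of $M(x_1,x_2,x_3,x_4)$. Then, after renumbering,
\[
q\in\seg{px_1}\cap\seg{px_2}\qquad\text{and}\qquad p\in\seg{qx_3}\cap\seg{qx_4}.
\]
Consequently $\seg{pq}\subseteq\seg{x_ix_j}$ for all $i\in\{1,2\}$ and $j\in\{3,4\}$, while $p\notin\seg{x_1x_2}$.
\end{proposition}

\begin{proof}
Put $\alpha_i=\theta_p(x_i)$ and $\beta_i=\theta_q(x_i)$, and renumber so that $\alpha_1\le\alpha_2\le\alpha_3\le\alpha_4$. Lemma~\ref{lem:angles} for $p\in\bt(x_1,x_2,x_3)$ gives $\alpha_2+\alpha_3\ge\pi$. The same lemma for $q\in\bt(x_2,x_3,x_4)$ gives indices $2\le k<l\le4$ with $\beta_k+\beta_l\ge\pi$. Since $\alpha_2\le\alpha_k$ and $\alpha_3\le\alpha_l$, we obtain from \eqref{eq:anglesum}
\[
2\pi\le(\alpha_2+\alpha_3)+(\beta_k+\beta_l)\le(\alpha_k+\beta_k)+(\alpha_l+\beta_l)\le2\pi.
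\]
So equality holds throughout. Thus $\alpha_2+\alpha_3=\pi$, and $\alpha_2=\alpha_k\in\{0,\pi\}$ by the equality case of \eqref{eq:anglesum}. As $\alpha_2\le\alpha_3$, this forces $\alpha_2=0$ and $\alpha_3=\alpha_4=\pi$. That is, $p\in\seg{qx_3}\cap\seg{qx_4}$.

Exchanging the roles of $p$ and $q$ shows that two of the $\beta_i$ equal $\pi$. Since $\beta_3=\beta_4=0$, these are $\beta_1$ and $\beta_2$. Hence $q\in\seg{px_1}\cap\seg{px_2}$.

For $i\in\{1,2\}$ and $j\in\{3,4\}$, the geodesics $\seg{x_jq}$ and $\seg{px_i}$ overlap in the non-degenerate segment $\seg{pq}$. Their union is a local geodesic, so it is $\seg{x_jx_i}$. Finally,
\[
d(x_1,x_2)\le d(x_1,q)+d(q,x_2)<d(x_1,p)+d(p,x_2),
\]
so $p\notin\seg{x_1x_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\dim X\ge3$, then by Lemmas~\ref{lem:completion} and~\ref{lem:basic}(2) some four points of $X$ have empty median set, so $X$ is not 2-median.

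Let $\dim X\le2$. By Lemma~\ref{lem:completion} and Corollary~\ref{cor:triangle}(1) we may assume that $X$ is complete. Let $M$ be the median set of $x_1,x_2,x_3,x_4$. It is non-empty by Theorem~\ref{thm:B}(1).

\textbf{Case 1. No two opposite sides meet.} By Proposition~\ref{prop:two}, $M$ cannot contain two distinct points. So it is a single point.

\textbf{Case 2. Two opposite sides have non-empty intersection $S$.} We show that $M=S$. Every triple of vertices contains the endpoints of one of the two sides, so $S\subseteq M$. Fix $p\in S$, let $q\in M-p$, and renumber as in Proposition~\ref{prop:two}. Since $p\notin\seg{x_1x_2}$, our two sides are not $\seg{x_1x_2}$ and $\seg{x_3x_4}$. So each of them joins one of $x_1,x_2$ to one of $x_3,x_4$, and therefore contains $q$. Hence $q\in S$.

Since $S$ is a point or a segment, this proves that $X$ is 2-median.
\end{proof}

\begin{remark}
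The ``only if'' direction uses only that a full triangle lies in the closed convex hull of its vertices. So Theorem~\ref{thm:A} also holds if full triangles are defined in every dimension by the $\pi_1$ condition of \cite{BL}.
\end{remark}

\section{Non-uniqueness in higher dimensions}\label{sec:failure}

Let $X=T\times\R^{n-1}$. It is the union of three \emph{pages} $P_1,P_2,P_3$, each a copy of $\R^{n-1}\times[0,\infty)$, glued along their common boundary. We write $(y,h)_k$ for the point $(y,h)$ of $P_k$. Let $\varphi_k:X\to\R^n$ send $(y,h)_k$ to $(y,h)$, and $(y,h)_l$ to $(y,-h)$ for $l\ne k$. Then
\begin{equation}\label{eq:fold}
d(p,x)=|\varphi_k(p)-\varphi_k(x)|\qquad\text{for all }p\in P_k,\ x\in X.
\end{equation}
For $n=3$ we will use the points
\begin{equation}\label{eq:points}
\begin{gathered}
x_1=(4,1,2)_1,\qquad x_2=(-4,1,2)_2,\\
x_3=(4,0,4)_1,\qquad x_4=(-4,0,4)_2,\qquad x_5=(0,4,4)_3.
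\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
First consider $n+2$ points that affinely span $\R^n$. They have a unique affine dependence $\lambda$ up to scale, and the fibres of their barycentric simplex are points or segments parallel to $\lambda$. As in \S\ref{sec:existence}, a fibre meeting all facets has endpoints with disjoint supports. These endpoints must be the normalized positive and negative parts of $\lambda$. So the median set is a single point, the Radon point, and it depends continuously on the configuration.

Now return to $X$. If $q$ is closer than $p$ to each of several points, then by convexity so is every point of $\seg{pq}-p$. Hence membership of $p$ in a full simplex depends only on the distance functions near $p$. By \eqref{eq:fold}, a point $p\in\inner P_k$ therefore lies in the median set of $(x_i)$ if and only if $\varphi_k(p)$ lies in the median set of $(\varphi_k(x_i))$.

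Let $n=3$ and take the points \eqref{eq:points}. Their images under $\varphi_1$ affinely span $\R^3$, and
\[
\tfrac34(4,1,2)+\tfrac14(-4,1,-2)=(2,1,1)=\tfrac58(4,0,4)+\tfrac18(-4,0,-4)+\tfrac14(0,4,-4).
\]
So their Radon point is $(2,1,1)$. Symmetrically, the images under $\varphi_2$ have Radon point $(-2,1,1)$. Both Radon points have positive last coordinate, and this persists under small perturbations. Thus for all tuples near \eqref{eq:points} the median set meets each of the disjoint open sets $\inner P_1$ and $\inner P_2$ in exactly one point.

For $n>3$, write $X=(T\times\R^2)\times\R^{n-3}$. Take the five points \eqref{eq:points} in $(T\times\R^2)\times\{0\}$, together with the $n-3$ points $(o,e_i)$, where $o\in T\times\R^2$ is arbitrary and $(e_i)$ is a basis of $\R^{n-3}$. The images under $\varphi_1$ and $\varphi_2$ affinely span $\R^n$ and satisfy the same dependences as before, so the same argument applies.
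\end{proof}

\begin{remark}
The example also exists in thick buildings. Embed $X$ as a product of subtrees in a product of $n$ trivalent trees, and choose a tuple in our open set none of whose coordinates is a vertex. All nearby tuples lie in $X$, and by Lemma~\ref{lem:basic} their full simplices are the same in both spaces.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Identify the convex set $P_1\cup P_2$ with $\R^3$ by means of $\varphi_1$. For the points \eqref{eq:points}, the side $\seg{x_3x_5}$ contains the open segment $a\subseteq\inner P_1$ from $(4,0,4)$ to $(2,2,0)$. The side $\seg{x_4x_5}$ contains the open segment $a'\subseteq\inner P_2$ from $(-4,0,-4)$ to $(-2,2,0)$. These segments lie on skew lines, and the loop $\Gamma=\triangle(x_3,x_4,x_5)$ passes through each of their points just once. The same holds for all nearby triples. Fix such a triple, and let $F$ be as in the statement.

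If $F\cap\R^3$ has non-empty interior in $\R^3$, it contains a ball in an open page, and any two distinct points of that ball will do. So assume that $F\cap\R^3$ is nowhere dense.

\textbf{Step 1. A line through $a$ and $a'$.} As the segments are skew, the map $(p,q,s)\mapsto(1-s)p+sq$ from $a\times a'\times(\R-\{0,1\})$ to $\R^3$ is a local diffeomorphism. Hence, for each open interval of values of $s$, the pairs $(p,q)$ for which some $s$ in the interval gives a point outside $F$ form a dense open set. By Baire's theorem there are $p\in a$ and $q\in a'$ such that, on the line $\ell$ through them, the set $\ell-F$ is dense.

Choose balls $B\subseteq\inner P_1$ about $p$ and $B'\subseteq\inner P_2$ about $q$ that meet $\Gamma$ only in $a$ and $a'$ respectively. Choose segments $\sigma\subseteq\ell\cap B$ and $\sigma'\subseteq\ell\cap B'$ that contain $p$ and $q$ in their interiors and have their endpoints outside $F$. Project along $\ell$ to the plane of vectors orthogonal to $\ell$, so that $\ell$ goes to $0$. The images of $a$ and $a'$ cross transversally at $0$. Let $D$ be a small disc about $0$ in this plane. In particular we require that translation by any $v\in D$ keeps $\sigma$ in $B$, keeps $\sigma'$ in $B'$, and keeps their endpoints outside $F$.

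\textbf{Step 2. Forcing one intersection.} Call $v\in D$ \emph{good for $\sigma$} if every segment sufficiently close to $\sigma+v$ meets $F$. The image of $a$ cuts $D$ into two open half-discs. We claim that one of them consists of good vectors.

Otherwise there are vectors $v,w$, one in each half-disc, that are not good. As $D$ is small, $\Gamma$ crosses the parallelogram $\sigma+\seg{vw}$ exactly once, transversally and at an interior point. The two sides of the parallelogram parallel to $\seg{vw}$ miss $F$. The other two can be made to miss $F$ by arbitrarily small perturbations. We obtain a loop $\gamma\subseteq B-F$ whose linking number with $\varphi_1(\Gamma)$ in $\R^3$ is $\pm1$. But $\varphi_1^{-1}(B)=B$, so $\varphi_1(F)$ misses $\gamma$, and $\varphi_1(\Gamma)$ is null-homotopic in $\varphi_1(F)$. This contradiction proves the claim.

\textbf{Step 3. Forcing two intersections.} By the same argument with $P_1$ and $P_2$ exchanged, one of the two half-discs cut out by the image of $a'$ consists of vectors that are good for $\sigma'$. The two good half-discs overlap, because the images of $a$ and $a'$ are transversal. Take $v$ in the overlap, and let $x_1\in B$ and $x_2\in B'$ be the endpoints of the smallest segment containing $\sigma+v$ and $\sigma'+v$. The geodesic joining any pair of points close enough to $(x_1,x_2)$ contains a subsegment close to $\sigma+v$ and a subsegment close to $\sigma'+v$. So it meets $F$ both in $B$ and in $B'$.
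\end{proof}

\section{Future directions}\label{sec:future}

\paragraph{Coarse medians.} Corollary~\ref{cor:cones} is a statement about asymptotic cones, and it does not give errors that are uniformly bounded in the original space. We have not proved such a coarse version of Theorem~\ref{thm:A}. In particular, we do not know whether in every rank-2 symmetric space the points within distance $\delta$ of the four minimal triangles of a quadruple must lie within a distance $D(\delta)$ either of a single point or of each of two opposite sides.

\paragraph{Higher dimensions.} The median set is convex in Euclidean spaces and, for four points, in every CAT(0) space of dimension at most two. By Theorem~\ref{thm:C} it can be disconnected in a building of rank three. It would be interesting to know whether, in an affine building of rank $n$, the number of its components is bounded in terms of the Weyl group alone.

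\end{document}
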